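\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathsf{1}_{\{#1\}}}
\newcommand{\bst}{\boldsymbol{\theta}}
\newcommand{\est}{\hat{\boldsymbol{\theta}}_{JS_2}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of Loss Concentration for the\\ Two-Cluster James-Stein Estimator}
\author{Claude}
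\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-cluster James-Stein estimator of Srinath and Venkataramanan splits a Gaussian observation at its empirical mean and shrinks each part towards its own attractor. Their main theorem says that the normalized loss concentrates exponentially around an explicit value, which also describes the asymptotic risk. We give a short, self-contained proof. Each half of the centered noise vector has density at most $\sqrt3$ times that of independent noise, so the random splitting point needs no separate analysis. One tail bound, applied to six averages, then gives the theorem.

The proof makes the constant $k$ in the exponent explicit. It is proportional to the product of the two limiting cluster proportions, and hence is bounded below whenever the signal power is bounded. The original statement omits this factor. An example shows that the statement is false without it, and that its order cannot be improved.
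\end{abstract}

\begin{IEEEkeywords}
James-Stein estimation, Data-dependent shrinkage, Concentration inequalities, Gaussian decoupling
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{S}{uppose} that an unknown deterministic vector $\bst\in\mathbb{R}^n$, $n\ge2$, is observed as
\[ \by=\bst+\bw,\qquad \bw\sim\mathcal{N}(\mathbf{0},\sigma^2\mathbf{I}), \]
with $\sigma$ known. An estimator $\hat{\bst}$ incurs the loss $\norm{\hat{\bst}-\bst}^2$, whose mean is the risk $R(\bst,\hat{\bst})$. James and Stein \cite{JS} improved on the estimator $\by$ by shrinking it towards the origin, and Lindley \cite{Lindley} suggested shrinking towards the empirical mean $\bar y$ instead. Neither gains much if the entries of $\bst$ form two distant groups.

For this situation, Srinath and Venkataramanan \cite{SV} introduced an estimator $\est$ with one attractor for the observations above $\bar y$ and another for those below. Their main result \cite[Theorem 1]{SV} identifies a deterministic value from which the normalized loss deviates by $\e$ or more with probability at most
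\begin{equation}\label{eq:SV}
K\exp\left(-\frac{nk\min(\e^2,1)}{\max(\norm{\bst}^2/n,1)}\right).
\end{equation}
Here $K$ is a constant and $k=\Theta(\delta^2)$, where $\delta$ is a small bandwidth used by the estimator. The result also says that the normalized risk approaches the same value when $\norm{\bst}^2/n$ stays bounded. The difficulty is that $\est$ is discontinuous, and that the location of the discontinuity depends on all the observations.

This paper contributes the following.
\begin{itemize}
\item We prove both parts of the theorem from two elementary lemmas, for all $n$, $\bst$ and $\delta$.
\item We obtain \eqref{eq:SV} with $K=26$ and an explicit $k$. The bias due to the bandwidth improves from $O(\delta)$ to $32\delta^2$, uniformly in $\bst$, and the risk converges at rate $n^{-1/2}$.
\item We correct one point of the statement. In \cite{SV}, $k$ is asserted to be independent of $n$ with no condition on $\bst$. We prove that this is so when the clusters are not asymptotically degenerate, in particular when $\norm{\bst}^2/n$ is bounded, and that it is false in general.
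\end{itemize}

\subsection{Related work}

The only earlier proof we know is that of \cite{SV}, which uses more than a dozen lemmas. It compares the thresholds $\bar y$ and $\bar\theta$ for several kinds of weighted sums, and analyzes the moment generating function of a truncated Gaussian. It then carries tail bounds through products and reciprocals, and treats the risk by uniform integrability, term by term. We retain its idea of expressing the loss through the distances from the attracting vector to $\by$ and to $\bst$; our identity \eqref{eq:loss} is a condensed form of the expansion used there. We use none of its lemmas. A later paper by the same authors \cite{SV2} proves loss concentration for different estimators, designed for sparse vectors.

The tools below are classical. Cutting a bridge in half, so that each half has bounded density with respect to a free random walk, is a folklore device. Inequality \eqref{eq:decouple}, which it yields, is an elementary relative of the Gaussian decoupling inequalities of Klein, Landau and Shucker \cite{KLS}, Chen, Dafnis and Paouris \cite{CDP}, and Weber \cite{Weber}. The rest of Lemma \ref{lem:tail} is the usual Chernoff--Bernstein argument \cite{BLM}. Describing a vector problem by a single randomly chosen coordinate goes back to Robbins \cite{Robbins}. The bandwidth term in $\est$ estimates a boundary term of the kind that appears in Stein's formula for discontinuous estimators \cite{DPF,Tib}.

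Section \ref{sec:result} defines the estimator and states the results. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:conc} concludes.

\subsection{Notation}

Vectors are in bold, $\one$ is the vector of ones, and $\bar x$ is the average of the entries of $\bx$. We write $\langle\bx,\bz\rangle_n=\frac1n\sum_ix_iz_i$ and $\norm{\bx}_n^2=\norm{\bx}^2/n$. The variable $Z$ is standard normal, $Q(t)=\Prb(Z>t)$, and $t_+=\max(t,0)$. The letters $C$ and $c$, without subscripts, denote positive absolute constants that may change from line to line.

\section{The two-cluster estimator and its loss}\label{sec:result}

Fix $\delta>0$ and let $J_i=\ind{y_i>\bar y}$. Almost surely the $J_i$ are not all equal. The attractors of \cite{SV} are
\begin{equation}\label{eq:attr}
a_1=\frac{\sum_iy_iJ_i-\frac{\sigma^2}{2\delta}\sum_i\ind{|y_i-\bar y|\le\delta}}{\sum_iJ_i},\qquad
a_2=\frac{\sum_iy_i(1-J_i)+\frac{\sigma^2}{2\delta}\sum_i\ind{|y_i-\bar y|\le\delta}}{\sum_i(1-J_i)} .
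\end{equation}
With $\nu_i=a_1J_i+a_2(1-J_i)$ and $g(x)=\max(\sigma^2,x)$, the estimator is
\[ \est=\bnu+\left[1-\frac{\sigma^2}{g(\norm{\by-\bnu}_n^2)}\right](\by-\bnu). \]

To describe its loss, put $\pi_i=Q((\bar\theta-\theta_i)/\sigma)$ and
\[ p=\frac1n\sum_i\pi_i,\qquad q=1-p,\qquad c_1=\frac1{np}\sum_i\theta_i\pi_i,\qquad c_2=\frac1{nq}\sum_i\theta_i(1-\pi_i). \]
Thus $p,q$ are the limiting cluster proportions and $c_1,c_2$ the limiting cluster means of $\bst$. As in \cite{SV}, let
\begin{gather*}
\beta_n=\frac{\norm{\bst}^2}{n}-pc_1^2-qc_2^2,\qquad
\alpha_n=\beta_n-\frac{2\sigma(c_1-c_2)}{n\sqrt{2\pi}}\sum_ie^{-(\bar\theta-\theta_i)^2/(2\sigma^2)},\\
\ell_n=\min\left(\beta_n,\frac{\beta_n\sigma^2}{\alpha_n+\sigma^2}\right),\qquad \rho_n=\norm{\bst-\bar\theta\one}_n^2 .
\end{gather*}
Since $pc_1+qc_2=\bar\theta$, we have
\begin{equation}\label{eq:beta}
\beta_n=\rho_n-pq(c_1-c_2)^2 .
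\end{equation}
The fluctuations of the loss are governed by the effective sample size
\[ N=\frac{n\,\delta^2e^{-\delta^2/\sigma^2}}{(c_1-c_2)^2+\sigma^2/(pq)} . \]

\begin{thm}\label{thm:main}
For all $n\ge2$, $\bst\in\mathbb{R}^n$ and $\delta>0$, there is a deterministic number $\ell_{n,\delta}$ with $|\ell_{n,\delta}-\ell_n|\le32\delta^2$ such that the following hold.
\begin{enumerate}[(1)]
\item For every $\e>0$,
\begin{align}
\Prb\left(\left|\tfrac1n\norm{\est-\bst}^2-\ell_{n,\delta}\right|\ge\e\right)
&\le26\exp\left(-cN\min(\e^2/\sigma^4,1)\right)\label{eq:sharp}\\
&\le26\exp\left(-\frac{nk\min(\e^2,1)}{\max(\norm{\bst}^2/n,1)}\right),\label{eq:main}
\end{align}
where $k=c_\sigma\,pq\,\delta^2e^{-\delta^2/\sigma^2}$ and $c_\sigma>0$ depends only on $\sigma$. Moreover,
\begin{equation}\label{eq:pq}
pq\ge\frac{\sigma^2}{2\pi(\sigma^2+\rho_n)} .
\end{equation}
\item We have $\left|\frac1nR(\bst,\est)-\ell_{n,\delta}\right|\le C\sigma^2/\sqrt N$. For fixed $\delta$, this tends to zero along any sequence of $\bst$ with $\limsup_n\norm{\bst}^2/n<\infty$.
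\end{enumerate}
\end{thm}

The theorem is proved in Section \ref{subsec:main}.

\begin{rem}
In \cite[Theorem 1]{SV} the center is written $\ell_n+\kappa_n\delta+o(\delta)$ with $\kappa_n$ bounded. Our $\ell_{n,\delta}$ has this form with $\kappa_n=0$. The bound \eqref{eq:main} is \eqref{eq:SV}, with $k=\Theta(\delta^2)$ as $\delta\to0$. A single $k$ serves for all $n$ and $\bst$ in any class on which $pq$ is bounded below, however large $\norm{\bst}$ may be. By \eqref{eq:pq} and $\rho_n\le\norm{\bst}^2/n$, every class with bounded $\norm{\bst}^2/n$ is of this kind.
\end{rem}

The constant produced by the argument in \cite{SV} also depends on $\bst$, although this is not displayed: Lemmas 5 and 6 there are applied to quantities concentrating on $p,q,c_1,c_2$, and their constants depend on these values. No proof can avoid such dependence, as the next result shows.

\begin{prop}\label{prop:ex}
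Let $\sigma=1$ and fix any $\delta>0$. For an integer $r\ge2$ let $n=r^4+r^3+1$, and let $\bst$ consist of $\theta_1=0$, of $r^3$ entries equal to $r^2$, and of $r^4$ entries equal to $-r$. Then for any deterministic numbers $b_r$,
\[ \liminf_{r\to\infty}\Prb\left(\left|\tfrac1n\norm{\est-\bst}^2-b_r\right|\ge\tfrac15\right)\ge\tfrac12 . \]
Hence a bound of the form \eqref{eq:SV} with fixed $K$ forces $k=O(1/r)$, while $pq\sim1/r$.
\end{prop}

The proof is in Section \ref{subsec:ex}; it is not needed for Theorem \ref{thm:main}.

\section{Proofs}\label{sec:proofs}

Replacing $(\by,\bst,\delta)$ by $(\by-\bar\theta\one,\bst-\bar\theta\one,\delta)/\sigma$ leaves $p$ and $N$ unchanged. It divides the loss, $\rho_n$, $\beta_n$, $\alpha_n$ and $\ell_n$ by $\sigma^2$ (see \eqref{eq:beta}). We therefore assume
\[ \sigma=1,\qquad\bar\theta=0, \]
except in the final deduction of \eqref{eq:main} from \eqref{eq:sharp}. Write
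\[ \bz=\bw-\bar w\one,\qquad\bx=\by-\bar y\one=\bst+\bz . \]
Note that $J_i=\ind{\theta_i+z_i>0}$ is a fixed function of $z_i$ alone.

\subsection{Mathematical preliminaries}

The $z_i$ are dependent, but averages of functions of them obey the same tail bounds as in the independent case. No continuity is required.

\begin{lemma}\label{lem:tail}
Let $F_1,\dots,F_n:\mathbb{R}\to\mathbb{R}$ be measurable, let $s_1,\dots,s_n\ge0$, and suppose that each $F_i$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $|F_i(z)-r_i|\le s_i(1+|z|)$ for all $z$ and some constant $r_i$;
\item $0\le F_i\le1$ and $\operatorname{Var}F_i(Z)\le s_i^2$;
\item $F_i(z)=z^2$ and $s_i=1$.
\end{enumerate}
Then for every $t>0$,
\[ \Prb\left(\Big|\frac1n\sum_i\big(F_i(z_i)-\E F_i(Z)\big)\Big|>t(\norm{\bs}_n+t)\right)\le4e^{-nt^2/64}. \]
\end{lemma}

\begin{proof}
Split $\{1,\dots,n\}$ into two sets of size at most $\lceil n/2\rceil\le2n/3$. For either set $I$, the vector $(z_i)_{i\in I}$ is centered Gaussian with covariance $\mathbf{I}-\one\one^T/n\preceq\mathbf{I}$, whose determinant is $1-|I|/n\ge1/3$. Its density is therefore at most $\sqrt3$ times the standard Gaussian density. With $f_i=F_i-\E F_i(Z)$, the Cauchy--Schwarz inequality applied to the two halves gives
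\begin{equation}\label{eq:decouple}
\E e^{\lambda\sum_if_i(z_i)}\le\sqrt3\,\prod_i\big(\E e^{2\lambda f_i(Z)}\big)^{1/2}.
\end{equation}

Next, $\E e^{\lambda f_i(Z)}\le e^{8\lambda^2s_i^2}$ for $|\lambda|\le1/4$. In case (a), symmetrization with an independent copy $Z'$ and convexity of $\cosh$ bound the left side by
\[ \E\cosh\big(\lambda s_i(2+|Z|+|Z'|)\big)\le\tfrac12\cosh(4\lambda s_i)+\tfrac12\E\cosh(4\lambda s_iZ)\le e^{8\lambda^2s_i^2}. \]
In case (b), use $e^x\le1+x+x^2$ for $|x|\le1$. In case (c), the left side is $e^{-\lambda}(1-2\lambda)^{-1/2}\le e^{2\lambda^2}$.

So the right side of \eqref{eq:decouple} is at most $\sqrt3\exp(16n\lambda^2\norm{\bs}_n^2)$ for $|\lambda|\le1/8$. Markov's inequality with $\lambda=\pm t/(32(\norm{\bs}_n+t))$ bounds each tail by $\sqrt3e^{-nt^2/64}$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $A,B\ge0$ satisfy $\sqrt B\le\sqrt A+1$, and put $G=g(A)=\max(1,A)$. Then $B\le4G$. If $|A'-A|+|B'-B|\le\eta G$ with $\eta\le1/2$, then
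\[ \left|\frac{B'}{g(A')}-\frac BG\right|\le8\eta . \]
\end{lemma}

\begin{proof}
We have $\sqrt B\le2\sqrt G$. The difference equals $[(B'-B)-(B/G)(g(A')-G)]/g(A')$. As $g$ is $1$-Lipschitz, the numerator is at most $4\eta G$ in absolute value and the denominator is at least $G/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

\emph{Step 1: A formula for the loss.} Define
\[ \psi(x)=x_+-\frac{\ind{|x|\le\delta}}{2\delta},\qquad\hat u=\frac1n\sum_i\psi(x_i),\qquad\hat p=\frac1n\sum_iJ_i,\qquad\hat q=1-\hat p . \]
Since $\sum_ix_i=0$, \eqref{eq:attr} reads $a_1=\bar y+\hat u/\hat p$ and $a_2=\bar y-\hat u/\hat q$. Thus $\hat{\bmm}=\bnu-\bar y\one$ has entries $\hat m_i=\hat u(J_i-\hat p)/(\hat p\hat q)$, which sum to zero. Put
\[ \hat A=\norm{\bx-\hat{\bmm}}_n^2=\norm{\by-\bnu}_n^2,\qquad\hat B=\norm{\bst-\hat{\bmm}}_n^2,\qquad\omega=1/g(\hat A)\in(0,1]. \]
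Then $\est-\bst=\bar w\one+[\omega(\hat{\bmm}-\bst)+(1-\omega)\bz]$. The bracket is orthogonal to $\one$, and its normalized squared norm is $\omega\hat B+(1-\omega)\norm{\bz}_n^2-\omega(1-\omega)\hat A$. Either $\omega=1$ or $\omega\hat A=1$, so
\begin{equation}\label{eq:loss}
\norm{\est-\bst}_n^2=\frac{\hat B}{g(\hat A)}+(1-\omega)(\norm{\bz}_n^2-1)+\bar w^2 .
\end{equation}

\emph{Step 2: The center.} Let $T$ be the entry of $\bst$ at a uniformly random index, independent of $Z$. Put $X=T+Z$ and $J=\ind{X>0}$, so that $\E T=0$ and $\E J=p$. In imitation of Step 1, define
\begin{gather*}
u=\E\psi(X),\qquad d=\frac u{pq},\qquad M=d(J-p),\\
A=\E(X-M)^2,\qquad B=\E(T-M)^2,\qquad G=g(A),\qquad\ell_{n,\delta}=B/G .
\end{gather*}
Define $M_0,A_0,B_0$ in the same way with $d_0=c_1-c_2$ in place of $d$. By the triangle inequality in $L^2$, both $(A,B)$ and $(A_0,B_0)$ satisfy the hypothesis of Lemma \ref{lem:ratio}. We have $\E[TJ]=pc_1=pq\,d_0$ and $\E[ZJ]=\frac1{n\sqrt{2\pi}}\sum_ie^{-\theta_i^2/2}$. Expanding the squares and using \eqref{eq:beta} gives $B_0=\beta_n$ and $A_0=\alpha_n+1$. Here $A_0>0$, as $X$ has a density and $M_0$ is discrete. Hence $\ell_n=B_0/g(A_0)$.

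To compare $M$ with $M_0$, shift the Gaussian variable: $\Prb(X\pm\delta>0)=\E[Je^{\pm\delta Z-\delta^2/2}]$. Subtracting,
\[ \frac{\Prb(|X|\le\delta)}{2\delta}=\E[JH],\qquad H=e^{-\delta^2/2}\,\frac{\sinh(\delta Z)}{\delta}, \]
where $\E H=0$, $\E[ZH]=1$ and $\E H^2=\sinh(\delta^2)/\delta^2$. So $u=\E[J(X-H)]=pq\,d_0+\E[(J-p)(Z-H)]$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:bias}
\big(\E(M-M_0)^2\big)^{1/2}=|d-d_0|\sqrt{pq}\le\gamma:=\left(\frac{\sinh(\delta^2)}{\delta^2}-1\right)^{1/2}.
\end{equation}
If $\delta^2\le1/8$, then $\gamma\le\delta^2/2$ and
\[ |A_0-A|+|B_0-B|\le\gamma\,(2\sqrt A+2\sqrt B+2\gamma)\le8\gamma G\le4\delta^2G, \]
so $|\ell_{n,\delta}-\ell_n|\le32\delta^2$ by Lemma \ref{lem:ratio}. For $\delta^2>1/8$ the same bound holds because both numbers lie in $[0,4]$.

\emph{Step 3: Six averages.} Let $\bmm$ have entries $m_i=d(J_i-p)$. It uses the same clusters as $\hat{\bmm}$, but takes the deterministic values $u/p$ and $-u/q$. Put
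\[ \xi_i=J_i-\pi_i,\qquad v_i=\theta_i-d(\pi_i-p),\qquad\tau^2=\frac1n\sum_i\pi_i(1-\pi_i)\le pq . \]
Then $\bv$ is deterministic, and
\begin{equation}\label{eq:split}
\bst-\bmm=\bv-d\,\bxi,\qquad B=\norm{\bv}_n^2+d^2\tau^2 .
\end{equation}
Fix $0<\eta\le1/4$ and set
\[ S=|d|+\frac{1+1/\delta}{\sqrt{pq}},\qquad t=\frac\eta S,\qquad\text{so that}\qquad|d|\,t\le\eta,\quad(1+1/\delta)\,t\le\eta\sqrt{pq}. \]
Apply Lemma \ref{lem:tail} to each row of the following table, with $r_i=(\theta_i)_+$ in row 2 and $r_i=0$ in rows 3 and 5.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{row}&F_i(z_i)&\frac1n\sum_i\E F_i(Z)&\text{case}&s_i&\text{bound on }\norm{\bs}_n\\ \hline
1&J_i&p&\text{(b)}&\sqrt{\pi_i(1-\pi_i)}&\sqrt{pq}\\
2&\psi(x_i)&u&\text{(a)}&1+1/\delta&1+1/\delta\\
3&v_i\xi_i&0&\text{(a)}&|v_i|&\sqrt B\\
4&\xi_i^2&\tau^2&\text{(b)}&\sqrt{\pi_i(1-\pi_i)}&\tau\\
5&(\theta_i-m_i)z_i&\E[(T-M)Z]&\text{(a)}&|v_i|+|d|&\sqrt B+|d|\\
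6&z_i^2&1&\text{(c)}&1&1
\end{array}
\]
Also $\Prb(|\bar w|>t)\le2e^{-nt^2/2}$. So, outside an event of probability at most $26e^{-nt^2/64}$, we have $|\bar w|\le t$ and each of the six averages is within $t(\norm{\bs}_n+t)$ of its listed value. Assume this for the rest of the step.

Row 1 gives $|\hat p-p|\le2t\sqrt{pq}\le pq/2$, whence $\hat p\hat q\ge pq/2$ and $|d|\,|\hat p-p|\le2\eta\sqrt{pq}$. Row 2 gives $|\hat u-u|\le2\eta\sqrt{pq}$. Since $|u|/p$ and $|u|/q$ are at most $|d|$,
\begin{equation}\label{eq:freeze}
\norm{\hat{\bmm}-\bmm}_n^2=\frac{(\hat u-u\hat p/p)^2}{\hat p}+\frac{(\hat u-u\hat q/q)^2}{\hat q}
\le\frac{(|\hat u-u|+|d|\,|\hat p-p|)^2}{\hat p\hat q}\le32\eta^2 .
\end{equation}
Rows 3 and 4, with \eqref{eq:split} and $B\le4G$, give
\[ \left|\norm{\bst-\bmm}_n^2-B\right|\le2|d|\,t(\sqrt B+t)+d^2t(\tau+t)\le3\eta(\sqrt B+\eta)\le C\eta G . \]
Now $\norm{\bx-\bmm}_n^2=\norm{\bst-\bmm}_n^2+2\langle\bst-\bmm,\bz\rangle_n+\norm{\bz}_n^2$, and likewise $A=B+2\E[(T-M)Z]+1$. So rows 5 and 6 give
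\[ \left|\norm{\bx-\bmm}_n^2-A\right|\le C\eta G+2t(\sqrt B+|d|+t)+t(1+t)\le C\eta G . \]
In particular $\norm{\bst-\bmm}_n$ and $\norm{\bx-\bmm}_n$ are at most $C\sqrt G$. By \eqref{eq:freeze}, replacing $\bmm$ by $\hat{\bmm}$ changes their squares by at most $C\eta\sqrt G$. Therefore
\[ |\hat A-A|+|\hat B-B|\le C\eta G . \]
If $\eta$ is below a suitable absolute constant, Lemma \ref{lem:ratio} gives $|\hat B/g(\hat A)-\ell_{n,\delta}|\le C\eta$. The last two terms of \eqref{eq:loss} contribute at most $t(1+t)+t^2\le3\eta$ in absolute value. Hence
\begin{equation}\label{eq:D}
D:=\left|\norm{\est-\bst}_n^2-\ell_{n,\delta}\right|\le C\eta .
\end{equation}

\emph{Step 4: Conclusion.} Each of $1$, $1/\delta$ and $\gamma$ is at most $e^{\delta^2/2}/\delta$. By \eqref{eq:bias},
\[ S^2\le\frac{e^{\delta^2}}{\delta^2}\Big(|d_0|+\frac3{\sqrt{pq}}\Big)^2\le\frac{10\,e^{\delta^2}}{\delta^2}\Big(d_0^2+\frac1{pq}\Big)=\frac{10n}N . \]
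So \eqref{eq:D} fails with probability at most $26e^{-N\eta^2/640}$. Taking $\eta=c\min(\e,1)$ with $c$ small proves \eqref{eq:sharp}.

For the risk, note that $\norm{\est-\by}_n=\hat A^{1/2}/g(\hat A)\le1$. Thus $D\le(\norm{\bw}_n+1)^2+4$ always, and $\E D^2\le C$. By \eqref{eq:sharp},
\[ \left|\tfrac1nR(\bst,\est)-\ell_{n,\delta}\right|\le\E D\le\int_0^1\Prb(D\ge\e)\,\mathrm{d}\e+\big(\E D^2\;\Prb(D\ge1)\big)^{1/2}\le\frac C{\sqrt N}. \]
Inequality \eqref{eq:pq} follows from Jensen's inequality in $T$ and Cauchy--Schwarz:
\[ (2\pi)^{-1/2}=\E Z_+\le\E X_+=\E[X(J-p)]\le\sqrt{(1+\rho_n)\,pq}. \]

Finally, return to general $\sigma$ and $\bar\theta$. Step 2 shows that $\beta_n\ge0$, so $(c_1-c_2)^2\le\rho_n/(pq)$ by \eqref{eq:beta}. Hence
\[ N\ge\frac{n\,pq\,\delta^2e^{-\delta^2/\sigma^2}}{\rho_n+\sigma^2}\ge\frac{n\,pq\,\delta^2e^{-\delta^2/\sigma^2}}{(1+\sigma^2)\max(\norm{\bst}^2/n,1)} . \]
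This gives \eqref{eq:main} with $c_\sigma=c\min(\sigma^{-4},1)/(1+\sigma^2)$. Together with \eqref{eq:pq}, it also shows that $N$ grows linearly in $n$ when $\delta$ is fixed and $\norm{\bst}^2/n$ is bounded, which completes part (2). \qed

\subsection{Proof of Proposition \ref{prop:ex}}\label{subsec:ex}

Here $\bar\theta=0$, $\norm{\bst}^2=r^3(n-1)$, and $p=[\frac12+r^3Q(-r^2)+r^4Q(r)]/n\sim1/r$. Write $o_P(1)$ for a term that tends to zero in probability as $r\to\infty$, and take $r>2\delta$.

With probability at least $1-2ne^{-r^2/8}\to1$, we have $\max_i|z_i|<r/2$. In that case every $i\ge2$ has $J_i=\ind{\theta_i>0}$ and $|x_i|>\delta$, so \eqref{eq:attr} gives
\begin{align*}
a_1&=\frac{r^5+\sum_{i:\theta_i>0}w_i+J_1w_1+O(1/\delta)}{r^3+J_1}=r^2+o_P(1),\\
a_2&=\frac{-r^5+\sum_{i:\theta_i<0}w_i+(1-J_1)w_1+O(1/\delta)}{r^4+1-J_1}=-r+o_P(1).
\end{align*}
Let $\mathbf{e}_1$ be the first coordinate vector. As $r^2/n\to0$, we get $\norm{\bnu-\bst-r^2J_1\mathbf{e}_1}_n=o_P(1)$. Since $r^4/n\to1$ and $\bar y=o_P(1)$, it follows that
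\[ \hat B=J_1+o_P(1),\qquad\hat A=\norm{\bw-r^2J_1\mathbf{e}_1}_n^2+o_P(1)=1+J_1+o_P(1). \]
By \eqref{eq:loss}, the normalized loss is $J_1/2+o_P(1)$, and $J_1=\ind{z_1>0}$ is a fair coin. At least one of $0$ and $1/2$ is at distance $1/4$ or more from $b_r$, which proves the first claim. For the second, $n/\max(\norm{\bst}^2/n,1)\ge r$, so \eqref{eq:SV} with $\e=1/5$ is at most $Ke^{-kr/25}$. \qed

\section{Concluding remarks}\label{sec:conc}

In terms of the centered noise, the two-cluster estimator splits the data at a fixed point. Centering makes the coordinates dependent, but by \eqref{eq:decouple} this costs only absolute constants. The rest of the analysis compares a few averages with their counterparts in a scalar model.

We have treated only the two-cluster theorem of \cite{SV}, and not the hybrid and multiple-cluster estimators built on it. Lemma \ref{lem:tail} applies unchanged to any splitting points at fixed offsets from $\bar y$. The recursively defined splitting points of \cite[Section IV]{SV} are nonlinear in $\by$, and it would be useful to have an equally direct argument for them.

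\begin{thebibliography}{11}

\bibitem{JS} W. James and C. Stein, ``Estimation with quadratic loss,'' in \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.}, vol. 1, 1961, pp. 361--379.

\bibitem{Lindley} D. V. Lindley, ``Discussion on Professor Stein's paper,'' \emph{J. Roy. Statist. Soc. Ser. B}, vol. 24, pp. 285--287, 1962.

\bibitem{SV} K. P. Srinath and R. Venkataramanan, ``Cluster-seeking James-Stein estimators,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 2, 2018; arXiv:1602.00542.

\bibitem{SV2} K. P. Srinath and R. Venkataramanan, ``Empirical Bayes estimators for high-dimensional sparse vectors,'' arXiv:1707.09161.

\bibitem{KLS} A. Klein, L. J. Landau, and D. S. Shucker, ``Decoupling inequalities for stationary Gaussian processes,'' \emph{Ann. Probab.}, vol. 10, 1982.

\bibitem{CDP} W.-K. Chen, N. Dafnis, and G. Paouris, ``Improved H\"older and reverse H\"older inequalities for Gaussian random vectors,'' \emph{Adv. Math.}, vol. 280, 2015; arXiv:1306.2410.

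\bibitem{Weber} M. Weber, ``An application of Brascamp-Lieb's inequality,'' arXiv:1810.04402.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford Univ. Press, 2013.

\bibitem{Robbins} H. Robbins, ``Asymptotically subminimax solutions of compound statistical decision problems,'' in \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 1951.

\bibitem{DPF} C.-A. Deledalle, G. Peyr\'e, and J. Fadili, ``Stein COnsistent Risk Estimator (SCORE) for hard thresholding,'' arXiv:1301.5874.

\bibitem{Tib} R. J. Tibshirani, ``Degrees of freedom and model search,'' \emph{Statist. Sinica}, vol. 25, 2015; arXiv:1402.1920.

\end{thebibliography}

\end{document}
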